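\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\sl #1 :}\ }
\newcommand{\T}{\mathcal T}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Sharp Curvature Bound for the Fisher--Rao Metric\\[1ex] of Beta and Dirichlet Distributions}
\vskip 1cm
{\large\bf Abstract}
\end{center}
\begin{quotation}
\noindent
We prove the conjecture of Le Brigant, Preston and Puechmorel that the curvature of the Fisher--Rao metric on the family of beta distributions is bounded below by $-1/2$. The proof reduces the problem to inequalities for the trigamma function in one variable, which we derive by squaring its integral representation and by using its recurrence relation. We then extend the result to Dirichlet distributions with any number of parameters: all sectional curvatures lie strictly between $-1/2$ and $0$, and both constants are optimal in every dimension. We also show that the Ricci curvature is greater than $-3/4$, whatever the dimension. No machine computation is needed.
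\end{quotation}

\section{Introduction: Curvature of the beta and Dirichlet families}

The Dirichlet distribution with parameters $x_1,\dots,x_n>0$, where $n\ge2$, has the density
\[
\frac{\Gamma(t)}{\Gamma(x_1)\cdots\Gamma(x_n)}\,u_1^{x_1-1}\cdots u_n^{x_n-1},
\qquad t=x_1+\dots+x_n,
\]
on the simplex $u_1+\dots+u_n=1$. The case $n=2$ is the beta distribution. The Fisher information defines a Riemannian metric on the parameter space $(0,\infty)^n$, the Fisher--Rao metric
\begin{equation}
g_{ij}=\psi'(x_i)\,\delta_{ij}-\psi'(t),\qquad \psi=\Gamma'/\Gamma .
\end{equation}
This metric is used to compare and to average distributions, for example in the classification of medical data \cite{LGRP}. Its geometry is conveniently described by the functions
\begin{equation}
f=\frac1{\psi'},\qquad p=f'=-\frac{\psi''}{(\psi')^2},\qquad h=\frac fp=-\frac{\psi'}{\psi''}.
\end{equation}
A subscript on one of these functions will always denote its argument, so that $f_t=f(t)$ and $p_x=p(x)$. We shorten $f(x_i)$ to $f_i$, and similarly for $p$ and $h$. For $\xi\in\mathbb R^n$ we have, or define,
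\begin{equation}\label{forms}
g(\xi)=\sum_i\frac{\xi_i^2}{f_i}-\frac{(\sum_i\xi_i)^2}{f_t},\qquad
S(\xi)=\sum_i\frac{p_i\xi_i^2}{f_i}-\frac{p_t(\sum_i\xi_i)^2}{f_t},\qquad
\Delta_n=f_t-\sum_i f_i .
\end{equation}
The curvature was computed by embedding the parameter space in Minkowski space.

\head{Theorem 1.1} (Le Brigant, Preston and Puechmorel \cite{LPP}) The metric $g$ is complete, $\Delta_n>0$, and the quadratic form $S$ is positive definite. The sectional curvature of a tangent plane $\Pi$ is
\begin{equation}\label{gauss}
K(\Pi)=-\frac1{4\Delta_n}\,\frac{\det(S|_\Pi)}{\det(g|_\Pi)}<0 .
\end{equation}

For the beta family, with parameters $x,y$ and $t=x+y$, this reads
\begin{equation}\label{Kbeta}
K(x,y)=-\frac{p_xp_yp_t\,(h_t-h_x-h_y)}{4\,(f_t-f_x-f_y)^2}.
\end{equation}
It is also shown in \cite{LPP} that
\begin{equation}\label{limits}
\lim_{x,y\to0}K(x,y)=0,\qquad \lim_{x,y\to\infty}K(x,y)=-\frac12 .
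\end{equation}
The second limit, together with numerical evidence, led to the following statement.

\head{Conjecture 1.1} (Le Brigant and Puechmorel \cite{LP}; Le Brigant, Preston and Puechmorel \cite{LPP}) For all $x,y>0$ one has $K(x,y)\ge-\frac12$.
\medskip

A lower bound with an unspecified constant is given in \cite{LP}. The conjectured constant was obtained on the diagonal by F.~Qi.

\head{Theorem 1.2} (Qi \cite{Qi1,Qi2}) The function $K(x,x)$ is strictly decreasing, and $-\frac12<K(x,x)<0$.
\medskip

Very recently, B.~Cort\'es Oyarce and M.~Petrache \cite{CP} obtained a pointwise bound $K\ge-\gamma^2/16$ in terms of a third order invariant $\gamma$. This gives the conjectured inequality where $\gamma\le2\sqrt2$. As they point out, $\gamma$ is unbounded on the beta family, so the conjecture does not follow.

In this paper we prove Conjecture 1.1, with strict inequality (Theorem 4.1). The necessary estimates in one variable are collected in sections \ref{square} and \ref{recurrence}, and they are combined in section \ref{beta}. In section \ref{dirichlet} we show that the same bound holds for every tangent plane of every Dirichlet family (Theorem 5.1), and we bound the Ricci curvature independently of $n$ (Theorem 5.2). Apart from standard formulas for $\psi'$, the only results on these families that we use are Theorem 1.1 and, for optimality, the limits (\ref{limits}).

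\section{Inequalities from the square of the trigamma function}\label{square}

Throughout this section and the next, $z>0$, and we write
\[
A(z)=\psi'(z),\qquad B(z)=-\psi''(z),\qquad q(z)=1-p(z),\qquad a(z)=z-f(z).
\]
Thus $f=1/A$, $p=B/A^2$ and $h=A/B$.

\subsection{An integral representation of the square}

For a smooth function $w$ on $[0,\infty)$ with $w(0)=0$, such that $w$ and $w'$ grow at most polynomially, put
\begin{equation}
\T[w](z)=\int_0^\infty\frac{e^{-zs}\,w(s)}{1-e^{-s}}\,ds
=\int_0^\infty\frac{e^{-(z-1/2)s}\,w(s)}{2\sinh(s/2)}\,ds .
\end{equation}
The usual representations of the polygamma functions \cite[6.4.1]{AS} are $A=\T[s]$ and $B=\T[s^2]$. We need three auxiliary functions,
\begin{equation}
\beta(s)=\frac s{e^s-1},\qquad j(s)=s\coth\frac s2-2=s+2\beta(s)-2,\qquad
I(s)=\int_0^s(s-\sigma)\,j(\sigma)\,d\sigma .
\end{equation}
The function $\beta$ is positive and strictly decreasing, and $I''=j$. The partial fraction expansion $j(s)=\sum_{m\ge1}4s^2/(s^2+4\pi^2m^2)$ shows that, for $s>0$,
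\begin{equation}\label{jfacts}
0<j(s)<\frac{s^2}6,\qquad \frac{j(s)}{s^2}\ \text{ is decreasing.}
\end{equation}
If $w(s)=O(s^2)$ at the origin, integration by parts gives
\begin{equation}\label{parts}
z\,\T[w]=\T\Bigl[w'-\frac{\beta w}s\Bigr],\qquad
\Bigl(z-\frac12\Bigr)\T[w]=\T\Bigl[w'-\Bigl(1+\frac j2\Bigr)\frac ws\Bigr].
\end{equation}

The square of $A$ can be computed by the method that G.~V.~Dunne and C.~Schubert \cite[section 2.2]{DS} applied to the square of $\psi(z+\frac12)-\ln z$.

\head{Lemma 2.1.1}
\begin{equation}\label{sq}
A^2=\T[s^2+I],\qquad AB=\tfrac12\,\T[s(s^2+I)].
\end{equation}

\head{Proof} Write $A^2$ as a double integral over $\sigma,\sigma'>0$, set $s=\sigma+\sigma'$, and insert
\[
\frac1{\sinh(\sigma/2)\sinh(\sigma'/2)}=\frac{\coth(\sigma/2)+\coth(\sigma'/2)}{\sinh(s/2)} .
\]
The two terms contribute equally, so $A^2=\T[w]$ with
\[
w(s)=\int_0^s(s-\sigma)\,\sigma\coth\frac\sigma2\,d\sigma=s^2+I(s).
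\]
The second formula follows from $AB=-\frac12(A^2)'$. $\square$

\head{Comment 2.1.1} Since $A^2-B=\T[I]>0$, we recover the known inequality $0<p<1$ (see, e.g., \cite{Alzer}). Hence $a'=q>0$. From $A\sim z^{-2}$ at the origin and $A=z^{-1}+\frac12z^{-2}+O(z^{-3})$ at infinity, we see that $f(0+)=0$ and that $a$ increases strictly from $0$ to $\frac12$.
\medskip

We also use the classical rule for a ratio of Laplace transforms.

\head{Lemma 2.1.2} If $v>0$ and $w/v$ is strictly increasing on $(0,\infty)$, then $\T[w]/\T[v]$ is strictly decreasing.

\head{Proof} For $z<z'$ the difference $\T[w](z)\T[v](z')-\T[w](z')\T[v](z)$ equals
\[
\iint_{0<s<s'}\frac{\bigl(w(s')v(s)-w(s)v(s')\bigr)\bigl(e^{-zs'-z's}-e^{-zs-z's'}\bigr)}{(1-e^{-s})(1-e^{-s'})}\,ds\,ds',
\]
and the integrand is positive. $\square$

\subsection{Two superadditive functions}

\head{Lemma 2.2.1} The function $\rho(s)=I'/s^2-\beta I/s^3$ is strictly increasing on $(0,\infty)$.

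\head{Proof} Using $s\beta'=\beta-\beta^2-s\beta$ we find
\[
sj'-(1+\beta)j=2+2\beta-4\beta^2-3s\beta .
\]
After multiplication by $(e^s-1)^2$ the right-hand side becomes
\[
2(e^s-1)^2+(2s-3s^2)(e^s-1)-4s^2=\sum_{m\ge5}\bigl(2^{m+1}-3m^2+5m-4\bigr)\frac{s^m}{m!}.
\]
The coefficient in brackets is $10$ for $m=5$, and its increments $2^{m+1}-6m+2$ are positive. Therefore $sj'>(1+\beta)j$. As $\beta$ decreases, it follows that
\[
\Bigl(\frac{sj}{2+\beta}\Bigr)'\ge\frac{j+sj'}{2+\beta}>j=I'' .
\]
Integration from $0$ gives $sj>(2+\beta)I'$, and so
\[
s^3\rho'=\bigl(sj-(2+\beta)I'\bigr)+\Bigl(\frac{3\beta}s-\beta'\Bigr)I>0.\qquad\square
\]

\head{Lemma 2.2.2} The function $p$ is strictly increasing. For $x,y>0$ and $t=x+y$,
\begin{equation}\label{hsuper}
h_t>h_x+h_y
\end{equation}
and
\begin{equation}\label{pgain}
p_t-p_x>\frac{p_y\,q_x^2}{1-p_xp_y}.
\end{equation}

\head{Proof} By (\ref{parts}) and (\ref{sq}),
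\[
\frac zh=\frac{zB}A=\frac{\T[(2-\beta)s]}{\T[s]},\qquad
\frac{zq}p=\frac{z(A^2-B)}B=\frac{\T[\rho s^2]}{\T[s^2]} .
\]
Lemmas 2.1.2 and 2.2.1 show that both ratios are strictly decreasing. Put $\omega=p/q$. Then $h(z)/z$ and $\omega(z)/z$ are strictly increasing, so $h$ and $\omega$ are strictly superadditive, and $p=\omega/(1+\omega)$ is strictly increasing. Finally,
\[
p_t-p_x>\frac{\omega_x+\omega_y}{1+\omega_x+\omega_y}-\frac{\omega_x}{1+\omega_x}
=\frac{\omega_y}{(1+\omega_x)(1+\omega_x+\omega_y)} .
\]
This is (\ref{pgain}), because $1+\omega_x=1/q_x$ and $1+\omega_x+\omega_y=(1-p_xp_y)/(q_xq_y)$. $\square$

\head{Comment 2.2.1} The monotonicity of $p$ and the inequality (\ref{hsuper}) are known. In \cite{LPP} they are deduced from results of Trimble, Wells and Wright, of Alzer and Wells, and of Yang, and they account for the positivity of $g$ and $S$. For a lower bound on the curvature we need the quantitative estimate (\ref{pgain}).

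\subsection{A lower bound for $p$}

\head{Lemma 2.3.1}
\begin{equation}\label{nu}
\nu(z)\equiv 2f(z)-h(z)-z+\tfrac12>0 .
\end{equation}

\head{Proof} By (\ref{parts}) and (\ref{sq}),
\[
AB\,\nu=2B-A^2-\Bigl(z-\frac12\Bigr)AB=\frac14\,\T\bigl[\,j\,(s^2+I)-4I-2sI'\,\bigr].
\]
Since $j/s^2$ decreases, $I(s)\ge s^{-2}j(s)\int_0^s(s-\sigma)\sigma^2d\sigma=s^2j(s)/12$. It is therefore enough to prove that
\[
V(s)=s^2j+\frac{s^2j^2}{12}-4I-2sI'
\]
is positive for $s>0$. Put $\varepsilon=sj'$. Differentiation of $j=s\coth(s/2)-2$ gives
\[
2\varepsilon=s^2-2j-j^2,\qquad s^2j''=j\,(2+j-\varepsilon)=\frac{s^2j}{2\sinh^2(s/2)}>0 .
\]
Consequently
\begin{align*}
V''&=2\varepsilon-6j+s^2j''+\tfrac16\bigl(j^2+4j\varepsilon+\varepsilon^2+s^2jj''\bigr)\\
&=(s^2-6j)+\tfrac16(\varepsilon-j)^2+\tfrac16s^2jj'' ,
\end{align*}
which is positive by (\ref{jfacts}). As $V(0)=V'(0)=0$, the lemma follows. $\square$

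\head{Comment 2.3.1} The proof shows that $(z-\frac12)\psi'\psi''-2\psi''-(\psi')^2$ is completely monotonic on $(0,\infty)$.

\section{Inequalities from the recurrence relation}\label{recurrence}

We next bound $p$ from above. Here we use $A(z)=A(z+1)+z^{-2}$ and $B(z)=B(z+1)+2z^{-3}$. Define $F$ and $\phi$, both depending on $z$, by
\begin{equation}\label{Fdef}
F=f(z+1)=z+\frac12+\phi,\qquad\text{so that}\qquad f(z)=\frac{z^2F}{z^2+F}.
\end{equation}

\head{Lemma 3.1} One has $0<\phi<\frac18$ and $\phi\,(z+\frac12)<\frac1{12}$.

\head{Proof} The first statement follows from Comment 2.1.1, since $\phi=\frac12-a(z+1)$ and $a(1)=1-6/\pi^2>\frac38$. For the second, let $c(z)=(z+\frac12)/(z^2+z+\frac13)$. Then
\[
c(z-1)-c(z)=\frac{z^2-\frac13}{z^4-\frac13z^2+\frac19}<\frac1{z^2}.
\]
Summing this inequality at $z+1,z+2,\dots$ gives $c(z)<A(z+1)$. Hence $F<1/c(z)=z+\frac12+\frac1{12(z+1/2)}$. $\square$

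\head{Lemma 3.2}
\begin{equation}\label{mu}
\mu(z)\equiv z-p(z)\Bigl(f(z)+\frac12\Bigr)>0,\qquad\text{and}\qquad f(z)+f(z)^2<z^2 .
\end{equation}

\head{Proof} The function
\[
\Phi(z)=\frac{\mu}{f^2(1+2f)}=\frac z{f^2(1+2f)}-\frac B2
\]
tends to $0$ at infinity. For the first inequality it thus suffices to prove $\Phi(z)>\Phi(z+1)$. Put $W=1+2F$ and $D=z^2W+F$. By (\ref{Fdef}),
\[
\Phi(z)-\Phi(z+1)=\frac{(z^2+F)^3}{z^3F^2D}-\frac{z+1}{F^2W}-\frac1{z^3}=\frac{N}{zF^2DW},
\]
where
\begin{align*}
N&=W\,(3z^2F+2F^2-2F^3-z^3)-z(z+1)F\\
&=-6\phi z^3+\bigl(\tfrac12-10\phi-18\phi^2\bigr)z^2+\bigl(1-3\phi-18\phi^2-16\phi^3\bigr)z+N_0
\end{align*}
and $N_0=\frac12(1+2\phi)^2(1-2\phi)(1+\phi)$. This can be regrouped as
\[
N=\Bigl(\tfrac1{12}-\phi\,(z+\tfrac12)\Bigr)\,z\,(6z+7+18\phi)
+\bigl(\tfrac5{12}-\phi-9\phi^2-16\phi^3\bigr)z+N_0 .
\]
All three terms are positive by Lemma 3.1. The second inequality follows on integrating $(z^2-f-f^2)'=2\mu$ from $0$. $\square$

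\head{Lemma 3.3}
\begin{equation}\label{theta}
\frac hp>\frac1{4-3p^2}.
\end{equation}

\head{Proof} We first show that
\begin{equation}\label{aux}
2A(z)-zB(z)>\frac2{1+3f(z)} .
\end{equation}
The left-hand side equals $2A(z+1)-zB(z+1)$. Because $p(z+1)<1$, it is greater than $(2F-z)/F^2$. In view of (\ref{Fdef}), it suffices to check the positivity of
\[
(2F-z)(z^2+F+3z^2F)-2F^2(z^2+F).
\]
Since $(2F-z)z^2>Fz^2$, this expression exceeds $F$ times
\[
z^2+(2F-z)(1+3z^2)-2F(z^2+F)=z^3-(1+4\phi)\,z(1-z)+\tfrac12-2\phi^2 .
\]
The last quantity is at least $\frac14-\phi-2\phi^2>0$, which proves (\ref{aux}). Now
\[
\frac zh=2-f\,(2A-zB)<\frac{2+4f}{1+3f},
\]
while $z/p>(1+2f)/2$ by Lemma 3.2. Hence $4h/p>1+3f$. Substituting $f=p^2\cdot h/p$ gives (\ref{theta}). $\square$

\section{The curvature bound for beta distributions}\label{beta}

For $x,y>0$ and $t=x+y$ define the positive quantities
\begin{equation}\label{PDR}
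P=p_xp_y,\qquad \Delta=\Delta(x,y)=f_t-f_x-f_y,\qquad R=h_x(p_t-p_x)+h_y(p_t-p_y).
\end{equation}
Since $hp=f$, we have
\begin{equation}\label{DR}
\Delta-R=p_t\,(h_t-h_x-h_y),\qquad K(x,y)=-\frac{P(\Delta-R)}{4\Delta^2}.
\end{equation}
Our aim is therefore the inequality
\begin{equation}\label{goal}
P(\Delta-R)<2\Delta^2 .
\end{equation}
We begin with a lower bound for $\Delta$, and then treat large and small values of $h_xh_y$ separately.

\head{Lemma 4.1} For all $x,y>0$,
\begin{equation}\label{third}
\Delta(x,y)>\tfrac13\,p_xp_y .
\end{equation}

\head{Proof} We may assume $x\le y$. By (\ref{pgain}) and the Cauchy--Schwarz inequality,
\[
\Delta=\int_0^x\bigl(p(s+y)-p(s)\bigr)ds>p_y\int_0^x\frac{q(s)^2\,ds}{1-p(s)p_y}
\ge\frac{p_y\,a(x)^2}{x-f_xp_y}\ge\frac{p_y\,a(x)^2}{x-f_xp_x}.
\]
So it remains to prove, with all functions evaluated at $x$, that
\begin{equation}\label{onevar}
p\,(x-fp)<3a^2 .
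\end{equation}
Write $f=r^2/(1-r^2)$ with $0<r<1$. The second inequality in (\ref{mu}) says that $f<rx$. For $a=x-f$ this gives
\begin{equation}\label{abounds}
a>(1-r)x,\qquad a>\frac r{1+r}.
\end{equation}

Suppose first that $f\le\frac12$. The function $w\mapsto w(x-fw)$ increases for $w\le x/(2f)$, and $p<2x/(1+2f)\le x/(2f)$ by Lemma 3.2. Hence
\[
p\,(x-fp)<\frac{2x^2}{(1+2f)^2}<2a^2\Bigl(\frac{1+r}{1+r^2}\Bigr)^2\le\frac{(1+\sqrt2)^2}2\,a^2<3a^2 .
\]

Suppose next that $\frac12\le f\le1$, that is, $1/\sqrt3\le r\le1/\sqrt2$. Then
\[
p\,(x-fp)\le\frac{x^2}{4f}<\frac{1+r}{4r^2(1-r)}\,a^2 .
\]
The polynomial $12r^2(1-r)-1-r$ is concave on this interval. Its values at the endpoints, $3-5/\sqrt3$ and $5-7/\sqrt2$, are positive. This gives (\ref{onevar}).

Finally, let $f\ge1$. Then $a>\sqrt2-1$ by (\ref{abounds}), so $3a^2>\frac12$. On the other hand, Lemma 2.3.1 gives $x-\frac12<f\,(2-1/p)\le fp$, so that $p\,(x-fp)<\frac12$. $\square$

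\head{Lemma 4.2} If $h_xh_y\ge\frac1{16}$, then (\ref{goal}) holds.

\head{Proof} From $hp=f$ we get $\mu+hq^2=z+h-2f-\frac12p$. Add this identity at $z=x$ and $z=y$, and use (\ref{nu}) and (\ref{DR}). The result is
\begin{equation}\label{key}
\Delta+R-\frac P2=\mu(x)+\mu(y)+\nu(t)+q_t\,(h_t-h_x-h_y)+\Bigl(h_xq_x^2+h_yq_y^2-\frac{q_xq_y}2\Bigr).
\end{equation}
The first four terms on the right are positive by Lemmas 3.2, 2.3.1 and 2.2.2. The last bracket is at least $(2\sqrt{h_xh_y}-\frac12)\,q_xq_y\ge0$. Therefore
\[
2\Delta^2-P(\Delta-R)=2\Bigl(\Delta-\frac P2\Bigr)^2+P\Bigl(\Delta+R-\frac P2\Bigr)>0.\qquad\square
\]

\head{Lemma 4.3} If $h_xh_y<\frac1{16}$, then (\ref{goal}) holds.

\head{Proof} The hypothesis and Lemma 3.3 give
\[
16P<(4-3p_x^2)(4-3p_y^2)\le(4-3P)^2 .
\]
Thus $(4-9P)(4-P)>0$, and so $P<\frac49$. The identity
\[
48(1-p)^2-(8-9p)(4-3p^2)=(2-3p)^2(4-3p),
\]
combined with Lemma 3.3, shows that $hq^2/p>(8-9p)/48$. We now apply (\ref{pgain}) to both terms of $R$ and use $p_x+p_y<1+P$:
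\[
R>\frac P{1-P}\Bigl(\frac{h_xq_x^2}{p_x}+\frac{h_yq_y^2}{p_y}\Bigr)>\frac P{1-P}\cdot\frac{7-9P}{48}>\frac P9 .
\]
The last step is equivalent to $P<\frac5{11}$, which holds since $P<\frac49$. By Lemma 4.1,
\[
2\Delta^2-P(\Delta-R)>2\Delta^2-P\Delta+\frac{P^2}9=\Bigl(\Delta-\frac P3\Bigr)\Bigl(2\Delta-\frac P3\Bigr)>0.\qquad\square
\]

Together these lemmas settle Conjecture 1.1.

\head{Theorem 4.1} For all $x,y>0$, the curvature of the Fisher--Rao metric of the beta family satisfies
\begin{equation}
K(x,y)>-\frac12 .
\end{equation}

\head{Proof} By (\ref{DR}) the assertion is equivalent to (\ref{goal}), which is proved in Lemmas 4.2 and 4.3. $\square$

\head{Comment 4.1} For $x=y$ this is the lower bound in Theorem 1.2. By (\ref{limits}) the constant cannot be improved.

\section{Generalization to Dirichlet distributions}\label{dirichlet}

We return to $n$ parameters, with $t=x_1+\dots+x_n$, and order them so that $x_1\ge\dots\ge x_n$. Then $p_t>p_1\ge\dots\ge p_n$. Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $S$ with respect to $g$.

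\subsection{Sectional curvature}

By (\ref{gauss}) and the minimax principle, every tangent plane satisfies
\begin{equation}\label{minimax}
-K(\Pi)\le\frac{\lambda_1\lambda_2}{4\Delta_n}.
\end{equation}
As observed in \cite{LPP}, both $g$ and $S$ are perturbations of rank one of diagonal forms. We combine them into a single matrix of this kind.

\head{Lemma 5.1.1} The $\lambda_i$ are the eigenvalues of the symmetric matrix
\begin{equation}
M=\diag(p_1,\dots,p_n)-vv^{T},\qquad v_i=\sqrt{f_i\,(p_t-p_i)/\Delta_n}\,.
\end{equation}
In particular $\lambda_i\le p_i$ for every $i$.

\head{Proof} By (\ref{forms}), $p_tg-S$ is the positive diagonal matrix $E$ with entries $(p_t-p_i)/f_i$. The inverse of $g$ has the entries $f_i\delta_{ij}+f_if_j/\Delta_n$. Hence $g^{-1}S=p_t-g^{-1}E$ is similar to $p_t-E^{1/2}g^{-1}E^{1/2}=M$. The last statement follows from $M\le\diag(p_1,\dots,p_n)$. $\square$

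\head{Lemma 5.1.2}
\begin{equation}\label{Dn}
\Delta_n>\tfrac13\,p_1\,(p_2+\dots+p_n).
\end{equation}

\head{Proof} We have $\Delta_n=\sum_{i=2}^n\Delta(x_1+\dots+x_{i-1},x_i)$. Apply Lemma 4.1 to each term, and use that $p$ increases. $\square$
\medskip

From now on $P$, $\Delta$ and $R$ denote the quantities (\ref{PDR}) of the beta distribution with parameters $x_1,x_2$. They are formed with the sum $x_1+x_2$, and do not depend on the other parameters.

\head{Lemma 5.1.3} Let $n\ge3$ and $\delta=\Delta_n-\Delta$. Then $\delta>0$, and if $\lambda_2>2p_3$ then
\begin{equation}\label{block}
\lambda_1\lambda_2\le P\Bigl(1-\frac R{\Delta+2\delta}\Bigr).
\end{equation}

\head{Proof} By the superadditivity of $h$ and the monotonicity of $p$,
\[
f_t=p_th_t\ge p_t\Bigl(h(x_1+x_2)+\sum_{i\ge3}h_i\Bigr)\ge f(x_1+x_2)+p_t\sum_{i\ge3}h_i .
\]
Since $\delta=f_t-f(x_1+x_2)-\sum_{i\ge3}h_ip_i$, we obtain
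\begin{equation}\label{delta}
\delta\ge\sum_{i\ge3}h_i\,(p_t-p_i)=\eta\,\Delta_n,\qquad\text{where}\quad\eta=\sum_{i\ge3}\frac{v_i^2}{p_i}>0 .
\end{equation}
For $\xi\in\mathbb R^n$ put $X=v_1\xi_1+v_2\xi_2$ and $Y=\sum_{i\ge3}v_i\xi_i$. Two applications of the Cauchy--Schwarz inequality give
\[
(X+Y)^2\ge\frac{X^2}{1+\eta}-\frac{Y^2}\eta\ge\frac{X^2}{1+\eta}-\sum_{i\ge3}p_i\xi_i^2 .
\]
In terms of matrices, this means
\[
M\le M'\oplus\diag(2p_3,\dots,2p_n),\qquad
M'=\begin{pmatrix}p_1&0\\0&p_2\end{pmatrix}-\frac1{1+\eta}\begin{pmatrix}v_1^2&v_1v_2\\v_1v_2&v_2^2\end{pmatrix}.
\]
The two largest eigenvalues of the block matrix are at least $\lambda_1$ and $\lambda_2$, respectively. If $\lambda_2>2p_3$, both exceed $2p_3$, so they are the eigenvalues of $M'$. Therefore
\[
\lambda_1\lambda_2\le\det M'=P\Bigl(1-\frac{h_1(p_t-p_1)+h_2(p_t-p_2)}{(1+\eta)\Delta_n}\Bigr).
\]
The numerator of the fraction is at least $R$, because $p_t\ge p(x_1+x_2)$. By (\ref{delta}) the denominator is at most $\Delta+2\delta$. $\square$
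\medskip

We can now extend Theorem 4.1 to every dimension.

\head{Theorem 5.1} For every $n\ge2$, every sectional curvature of the Fisher--Rao metric of the Dirichlet family with $n$ parameters satisfies
\begin{equation}
-\frac12<K(\Pi)<0 .
\end{equation}
For each $n$, neither constant can be improved.

\head{Proof} The upper bound is part of Theorem 1.1, and the lower bound for $n=2$ is Theorem 4.1. Let $n\ge3$. By (\ref{minimax}) it suffices to show that $\lambda_1\lambda_2<2\Delta_n$.

If $\lambda_2\le2p_3$, then Lemmas 5.1.1 and 5.1.2 give
\[
\lambda_1\lambda_2\le p_1\min(p_2,2p_3)\le\tfrac23\,p_1(p_2+p_3)<2\Delta_n .
\]
If $\lambda_2>2p_3$, then (\ref{block}), (\ref{goal}) and (\ref{third}) give
\[
(\Delta+2\delta)\,\lambda_1\lambda_2\le P(\Delta-R)+2P\delta<2\Delta^2+6\Delta\delta<2(\Delta+2\delta)(\Delta+\delta).
\]
As $\Delta+\delta=\Delta_n$, this is again the required inequality.

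For optimality, take the plane spanned by the first two coordinate directions and let $x_3,\dots,x_n\to0$. By (\ref{forms}) and (\ref{gauss}) its curvature tends to $K(x_1,x_2)$. Now use (\ref{limits}). $\square$

\subsection{Ricci curvature}

Theorem 5.1 by itself bounds the Ricci curvature below by $-(n-1)/2$. In fact the dependence on $n$ can be removed.

\head{Theorem 5.2} For every $n\ge2$ and every unit tangent vector $\xi$ of the Dirichlet family with $n$ parameters,
\begin{equation}
-\frac34<\Ric(\xi,\xi)<0 .
\end{equation}

\head{Proof} Let $\Lambda=\lambda_1+\dots+\lambda_n$, and let $c_1,\dots,c_n$ be the components of $\xi$ in a $g$-orthonormal eigenbasis of $S$. Complete $\xi$ to an orthonormal basis, and sum (\ref{gauss}) over the planes spanned by $\xi$ and one other basis vector. This yields
\begin{equation}\label{ricci}
-\Ric(\xi,\xi)=\frac1{4\Delta_n}\sum_ic_i^2\,\lambda_i(\Lambda-\lambda_i)>0 .
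\end{equation}
For $i\ge2$ we have $\lambda_1(\Lambda-\lambda_1)-\lambda_i(\Lambda-\lambda_i)=(\lambda_1-\lambda_i)(\Lambda-\lambda_1-\lambda_i)\ge0$. By Lemmas 5.1.1 and 5.1.2, the sum in (\ref{ricci}) is therefore at most
\[
\lambda_1(\lambda_2+\dots+\lambda_n)\le p_1(p_2+\dots+p_n)<3\Delta_n.\qquad\square
\]

\head{Comment 5.2.1} Here $-\frac34$ cannot be replaced by $-\frac12$. Take $x_1=x_2=x>\frac12$ and $x_3=\dots=x_n=\frac12$. Then $p(x)$ is an eigenvalue of $M$, and $p(\frac12)$ is an eigenvalue of multiplicity at least $n-3$. Thus $\Lambda=n\,p(\frac12)+O(1)$, while $\Delta_n=\sum_ia(x_i)-a(t)=n\,a(\frac12)+O(1)$. As $n,x\to\infty$, the Ricci curvature in the eigendirection of $p(x)$ tends to
\[
-\frac{p(1/2)}{4\,a(1/2)}=-\frac{28\,\zeta(3)}{\pi^2(\pi^2-4)}\approx-0.58 .
\]

\section{Conclusions}

The sectional curvatures of each Dirichlet family have infimum $-\frac12$ and supremum $0$, and neither value is attained. Comparison geometry can thus be applied to these families with constants that do not depend on the number of parameters. For example, the parameter space is complete and simply connected, so if $d$ is the Fisher--Rao distance from a fixed distribution, the Hessian comparison theorem gives
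\begin{equation}
g\le\operatorname{Hess}\frac{d^2}2\le\frac d{\sqrt2}\coth\Bigl(\frac d{\sqrt2}\Bigr)\,g .
\end{equation}
The left inequality underlies the uniqueness of Fr\'echet means proved in \cite{LPP}. The right one is the smoothness estimate needed to choose a step size when such a mean is computed by gradient descent.

We leave two questions open. One is the best constant in Theorem 5.2, which by Comment 5.2.1 lies between $-0.75$ and about $-0.58$. The other is the numerical observation of \cite{LPP} that $K(x,y)$ decreases in each variable separately. Monotonicity along the diagonal is proved in \cite{Qi2}. The general statement involves higher derivatives of $\psi'$ than those estimated here.

\end{document}
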